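\documentclass[reqno,12pt]{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{ques}[thm]{Question}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\newcommand\C{{\mathbf C}}
\newcommand\Hc{{\mathcal H}}
\newcommand\Fc{{\mathcal F}}
\newcommand\Mc{{\mathcal M}}
\newcommand\Nc{{\mathcal N}}
\newcommand\Wc{{\mathcal W}}
\newcommand\DT{\operatorname{DT}}
\newcommand\Op{\operatorname{Op}}
\newcommand\re{\operatorname{Re}}
\newcommand\supp{\operatorname{supp}}
\newcommand\db{\overline\partial}
\newcommand\rs{{\upharpoonright}}

\begin{document}

\title[Super--decomposability of DT--operators]{Super--decomposability of Voiculescu's circular operator and other DT--operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Dykema and Haagerup proved that DT--operators are strongly decomposable. We show that a $\DT(\mu,c)$--operator has the stronger property of super--decomposability if $\mu$ has density at most $\alpha/(\pi c^2)$ for some $\alpha<3/2$. The circular, elliptic and circular free Poisson operators all have $\alpha=1$. When $\alpha<1$, we obtain a $C^1$ functional calculus with values in the von Neumann algebra generated by the operator. This last bound is sharp: if the density is at least $1/(\pi c^2)$ on a disk, then the diagonal part of every commuting element of that algebra is holomorphic there. Thus the commutant of the circular operator contains partitions of unity, but they cannot be chosen in its von Neumann algebra.
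\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Decomposability and partitions of unity}

We start with the notions from local spectral theory that will be needed; all of them can be found in~\cite{LN}. Let $Z$ be a bounded operator on a separable Hilbert space $\Hc$. For $F\subseteq\C$ we write $\Hc_Z(F)$ for the space of vectors whose local spectrum lies in $F$, and $p_Z(F)\in W^*(Z)$ for the projection onto its closure. The operator $Z$ is {\em decomposable} if each open cover $\{U,V\}$ of $\C$ yields two closed invariant subspaces with sum $\Hc$, on which $Z$ has spectrum in $U$ and in $V$, respectively. In that case the following hold for closed sets $F$ and $F'$.
\begin{itemize}
\item[(a)] $\Hc_Z(F)$ is closed and hyperinvariant. The spectrum of $Z$ on $\Hc_Z(F)$ lies in $F$, and its spectrum on $\Hc/\Hc_Z(F)$ misses the interior of $F$.
\item[(b)] $\Hc_Z(\emptyset)=\{0\}$ and $\Hc_Z(F\cap F')=\Hc_Z(F)\cap\Hc_Z(F')$. If the interiors of $F$ and $F'$ cover $\C$, then $\Hc=\Hc_Z(F)+\Hc_Z(F')$.
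\item[(c)] If $F'\subseteq F$, then $\Hc_Z(F')$ is also the local spectral subspace of $Z\rs_{\Hc_Z(F)}$ for $F'$.
\end{itemize}
One calls $Z$ {\em strongly decomposable} if all the restrictions $Z\rs_{\Hc_Z(F)}$ are decomposable too.

These conditions split each vector, but not by means of an operator commuting with $Z$. Following Laursen and Neumann~\cite{LN86}, $Z$ is {\em super--decomposable} if for each open cover $\{U,V\}$ of $\C$ there is $R\in B(\Hc)$ such that
\[
RZ=ZR,\qquad\sigma(Z\rs_{\overline{R\Hc}})\subseteq U,\qquad\sigma(Z\rs_{\overline{(1-R)\Hc}})\subseteq V.
\]
If $R$ can always be taken from a given von Neumann algebra $\Mc$, we say that $Z$ is super--decomposable {\em in} $\Mc$. Super--decomposable operators are strongly decomposable. They include Dunford's spectral operators, and also the {\em generalized scalar} operators, which are those having a continuous functional calculus on $C^\infty(\C)$; see~\cite[\S1.4]{LN}.

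\subsection{The case of DT--operators}

To a compactly supported probability measure $\mu$ on $\C$ and a number $c>0$, Dykema and Haagerup~\cite{DH} associated the $\DT(\mu,c)$--operator $Z$. It lies in a von Neumann algebra with a faithful normal tracial state $\tau$. It is the sum of a normal ``diagonal'' operator with distribution $\mu$ and the upper triangular part of a free semicircular operator of variance $c^2$; the second summand has norm at most $2c$ \cite[Theorem 4.4 and Remark 4.8]{DH}. Their main theorem says that $Z$ is strongly decomposable. On the way they show \cite[Theorems 5.2 and 5.4]{DH} that $\sigma(Z)=\supp\mu$, that $\tau(p_Z(S))=\mu(S)$ for Borel sets $S$, and that, when $\mu(S)>0$,
\begin{equation}\label{eq:corner}
Zp_Z(S)\quad\text{is}\quad\DT\big(\mu(S)^{-1}\mu\rs_S,\,c\sqrt{\mu(S)}\big).
\end{equation}
Observe that in~\eqref{eq:corner} the measure $c^2\mu$ is simply restricted to $S$.

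Later, Dykema, Noles and Zanin~\cite{DNZ} showed that DT--operators are Borel decomposable, a property concerning the spectra of compressions by Haagerup--Schultz projections. In the other direction, Dykema and Krishnaswamy--Usha~\cite{DK1},~\cite{DK2},~\cite{DK3} showed that the circular operator and many other DT--operators are not spectral. We are not aware of earlier work on their super--decomposability.

It turns out that the size of $\pi c^2\mu$ relative to Lebesgue measure $m$ is what matters. We prove the following three results about a $\DT(\mu,c)$--operator $Z$.
\begin{itemize}
\item[(A)] {\em If $\pi c^2\mu\le\alpha m$ with $\alpha<3/2$, then $Z$ is super--decomposable.} It is enough that such a bound hold locally, off a totally disconnected compact set (Theorem~\ref{thm:super}).
\item[(B)] {\em If $\pi c^2\mu\le\alpha m$ with $\alpha<1$, then $Z$ is generalized scalar, with a $C^1$ functional calculus in $W^*(Z)$} (Theorem~\ref{thm:scalar}).
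\item[(C)] {\em If $\pi c^2\mu\ge m$ on some disk, then $Z$ is not super--decomposable in $W^*(Z)$} (Theorem~\ref{thm:rigid}).
\end{itemize}
For the circular, circular free Poisson and elliptic operators, $\mu$ is uniform on a region of area exactly $\pi c^2$ \cite[Theorems 3.1 and 3.2]{DH}. So both (A) and (C) apply to them. By (C), the constant $1$ in (B) is optimal. We do not know the optimal constant in (A), or whether any density condition is needed there.

In~\S\ref{sec:tree}, we represent $Z$ on a tree whose vertices are labeled by complex numbers. The divided differences of any function $J$ on the vertices give, formally, an operator commuting with $Z$. In~\S\ref{sec:norm}, we estimate the norm of this operator, and we obtain (B) by letting $J$ be a function of the label alone.

In~\S\ref{sec:super}, we prove (A). The new point is to let $J$ depend on the whole route from the root. Its value is transported along the complex tangent lines of a real hypersurface in $\C^2$. It can then pass from $1$ to $0$ while being holomorphic to first order along every route.

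In~\S\ref{sec:rigid}, we show that elements of $W^*(Z)$ have no such freedom, and we prove (C).

\section{A tree model}\label{sec:tree}

In this section and the next, $\mu$ is absolutely continuous, $K=\supp\mu$ and $\nu=c^2\mu$. We realize $Z$ on a Fock space. The construction is a variant of the description of the quasinilpotent DT--operator as an operator--valued circular element (see~\cite{Sn} and the appendix of~\cite{DH2}).

Let $\Wc=\bigsqcup_{n\ge1}K^n$, with the measure $\nu^n$ on $K^n$, and let $\Fc=L^2(\Wc)$. We regard $\omega\in\Wc$ as a word and call its last letter $z(\omega)$ its {\em label}. Joining each $\omega$ to its {\em children} $\omega z$, $z\in K$, makes $\Wc$ a union of trees, rooted at the one--letter words. Let $g\in L^\infty(\nu)$ act on $\Fc$ as multiplication by $g(z(\omega))$, and let $D$ be multiplication by $z(\omega)$. Define $L$ by $(L\xi)(\omega z)=\xi(\omega)$, with $L\xi=0$ on one--letter words. Then $L^*gL=\int g\,d\nu$. As is standard (see~\cite{Sh}), the normalized indicator function of the one--letter words is a cyclic trace vector for the von Neumann algebra $\Mc_0$ generated by $L^\infty(\nu)$ and $X=L+L^*$. Moreover, $X$ is semicircular of variance $c^2$ and free from $L^\infty(\nu)$.

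Write $L=L_-+L_+$, where $L_-$ creates the children $\omega z$ with $\re z<\re z(\omega)$ and $L_+$ creates the others. Put
\[
T=L_-+L_+^*,\qquad Z=D+T,\qquad p_s=1_{\{\re z\le s\}}(D).
\]

\begin{lemma}\label{lem:model}
$Z$ is a $\DT(\mu,c)$--operator, $p_s=p_Z(\{\re z\le s\})$, and $W^*(Z)=\Mc_0$.
\end{lemma}
\begin{proof}
Divide $K$ into vertical strips of $\nu$--measure at most $\epsilon^2$, and let $q_1,\dots,q_N$ be their indicator functions, from left to right. Then $q_iTq_j$ equals $q_iXq_j$ for $i<j$, vanishes for $i>j$, and has norm at most $2\epsilon$ for $i=j$. Identify $(K,\mu)$ with $[0,1]$ so that the strips become consecutive intervals, and let $T'$ be the corresponding upper triangular part of $X$. By \cite[Theorem 4.4 and Lemma 4.9]{DH}, $D+T'$ is $\DT(\mu,c)$ and $\|T'-\sum_{i<j}q_iXq_j\|\le2\epsilon$. Letting $\epsilon\to0$ proves the first assertion.

The operator $Z$ is upper triangular with respect to the $q_i$, and its diagonal blocks are within $2\epsilon$ of the normal operators $q_iD$. Hence its spectrum on the invariant subspace $p_s\Fc$ lies in the half--plane $\{\re z\le s\}$. Since $\tau(p_s)$ is the $\mu$--measure of this half--plane, the second assertion follows. Thus $q_i\in W^*(Z)$. Consequently $W^*(Z)$ contains $D=\lim_{\epsilon\to0}\sum_iq_iZq_i$ and $X=T+T^*$.
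\end{proof}

A {\em path} of length $n\ge0$ will mean a sequence $\gamma=(v_0,\dots,v_n)$ of successively adjacent words whose labels have strictly increasing real parts. A path has a unique shortest word $\omega$, its {\em top}. Its endpoints are $v_0=\omega a$ and $v_n=\omega b$, where $a=a_1\cdots a_p$, $b=b_1\cdots b_q$, $p+q=n$ and
\begin{equation}\label{eq:order}
\re a_p<\dots<\re a_1<\re z(\omega)<\re b_1<\dots<\re b_q.
\end{equation}
So a path is determined by its top and the unordered set $\{z_1,\dots,z_n\}$ of its other labels. For a measurable function $k$ on paths of length $n$, put
\[
|k|_n^2=\sup_\omega\frac1{n!}\int_{K^n}|k(\omega;z_1,\dots,z_n)|^2\,d\nu^n.
\]
If this is finite, define
\[
(\Op_{p,q}(k)\xi)(\omega a)=\int k(\omega;a,b)\,\xi(\omega b)\,d\nu^q(b),
\]
with $a$ and $b$ subject to~\eqref{eq:order}, and with value $0$ at words not of the form $\omega a$. The Cauchy--Schwarz inequality gives $\|\Op_{p,q}(k)\|\le|k|_n$. Hence $\Op(k)=\sum_{p+q=n}\Op_{p,q}(k)$ satisfies
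\begin{equation}\label{eq:haag}
\|\Op(k)\|\le(n+1)|k|_n.
\end{equation}
This is the usual argument for Haagerup's inequality. Note that $D$ has kernel $z(v_0)$ on paths of length $0$, and $T$ has kernel $1$ on paths of length $1$.

A product $\Op_{p,q}(k)\Op_{p',q'}(k')$ vanishes unless $q=0$ or $p'=0$, since the last step of a word cannot go both left and right. The remaining cases correspond exactly to concatenating two paths. Hence, by Fubini's theorem, $\Op(k)\Op(k')$ has kernel
\begin{equation}\label{eq:prod}
k(v_0,\dots,v_n)\,k'(v_n,\dots,v_{n+n'}).
\end{equation}

Given a bounded Borel function $J$ on $\Wc$, consider its divided differences
\[
k_J(v_0,\dots,v_n)=\sum_{j=0}^n\frac{J(v_j)}{\prod_{i\ne j}(z(v_j)-z(v_i))}.
\]
When $J(\omega)=f(z(\omega))$, this is the ordinary divided difference $f[z(v_0),\dots,z(v_n)]$. We write $k_{J,n}$ for the restriction of $k_J$ to paths of length $n$.

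\begin{lemma}\label{lem:commute}
If $\sum_n(n+1)|k_{J,n}|_n<\infty$, then $R_J=\sum_n\Op(k_{J,n})$ commutes with $Z$. If also $J(\omega)=1$ when $\re z(\omega)\le s$ and $J(\omega)=0$ when $\re z(\omega)\ge t$, then $R_Jp_s=p_s$ and $p_tR_J=R_J$.
\end{lemma}
\begin{proof}
The series converges in norm by~\eqref{eq:haag}. For $n\ge1$ we have
\[
(z(v_n)-z(v_0))\,k_J(v_0,\dots,v_n)=k_J(v_1,\dots,v_n)-k_J(v_0,\dots,v_{n-1}).
\]
By~\eqref{eq:prod}, this says $[D,\Op(k_{J,n})]+[T,\Op(k_{J,n-1})]=0$. Also $[D,\Op(k_{J,0})]=0$, and summing gives $[Z,R_J]=0$. Finally, if $\re z(v_n)\le s$ then $J=1$ on the whole path, and if $\re z(v_0)\ge t$ then $J=0$ on the whole path. Constants have vanishing divided differences of order $n\ge1$, so the last assertion follows.
\end{proof}

\section{A norm estimate and a smooth functional calculus}\label{sec:norm}

In this section, we bound $k_J$ by means of the Cauchy--Pompeiu formula, in the spirit of Dyn'kin's functional calculus~\cite{Dy}. Fix an open disk $\Delta$, of diameter $d$, containing all points within distance $1$ of $K$. For distinct $\lambda,\lambda'\in\Delta$ we use the abbreviations
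\[
r=|\lambda-\lambda'|,\qquad w(z)=\frac1{|\lambda-z|\,|\lambda'-z|}.
\]

\begin{lemma}\label{lem:log}
Let $\Pi$ be an open half--plane not containing $\lambda$, at distance $s\in[0,d]$ from $\lambda$. Then, with $C$ depending only on $d$,
\[
\frac1\pi\int_{\Pi\cap\Delta}w\,dm\le\log\frac1{r+s}+C,\qquad\frac1\pi\int_\Delta w\,dm\le2\log\frac1r+C.
\]
\end{lemma}
\begin{proof}
By scaling, the disk $|z-\lambda|\le2r$ contributes at most an absolute constant. On the circle $|z-\lambda|=\rho$ with $\rho\ge2r$ we have $w\le\rho^{-2}(1+2r/\rho)$. At most half of this circle lies in $\Pi$, and none of it does if $\rho<s$. Integrating over $\max(2r,s)\le\rho\le d$ gives the first bound. The second follows by using two half--planes.
\end{proof}

Given a path $\gamma$ and $\lambda\in\C$, start at the top of $\gamma$ and walk along $\gamma$ toward the vertical line through $\lambda$, as far as is possible without crossing it. Let $v_\gamma(\lambda)$ be the word reached, and $u_\gamma(\lambda)$ its label. No label of $\gamma$ has real part strictly between $\re\lambda$ and $\re u_\gamma(\lambda)$.

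\begin{prop}\label{prop:est}
Let $\kappa\in\{0,1\}$, and suppose $\pi\nu\le\alpha m$ with $\alpha<1+\kappa/2$. Let $J$ be a Borel function on $\Wc$ and $A$ a constant. Suppose that for each path $\gamma$ there is a Lipschitz function $G$ on $\overline\Delta$ such that $G(z(v))=J(v)$ for all $v\in\gamma$, and
\[
|G|\le A,\qquad|\db G(\lambda)|\le A\,|\lambda-u_\gamma(\lambda)|^\kappa\quad\text{a.e.}
\]
Then $|k_{J,n}|_n\le CA\delta^n$, where $C$ and $\delta<1$ depend only on $\alpha$, $\kappa$ and $\Delta$.
\end{prop}
\begin{proof}
We may take $A=1$. Choose $\beta$ with $\max(\alpha,\kappa)<\beta<1+\kappa/2$, and let $\nu'=(\beta/\alpha)\nu$, so that $\pi\nu'\le\beta m$. It suffices to show that
\begin{equation}\label{eq:goal}
\sum_{n\ge0}\frac1{n!}\int_{K^n}|k_J(\omega;z_1,\dots,z_n)|^2\,d(\nu')^n\le C
\end{equation}
uniformly in $\omega$, for then $\delta=\sqrt{\alpha/\beta}$ will do.

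Put $z_0=z(\omega)$. By partial fractions and the Cauchy--Pompeiu formula,
\[
k_J(\gamma)=\frac1{2\pi i}\int_{\partial\Delta}\frac{G(\lambda)\,d\lambda}{\prod_{j=0}^n(\lambda-z_j)}-\frac1\pi\int_\Delta\frac{\db G(\lambda)\,dm(\lambda)}{\prod_{j=0}^n(\lambda-z_j)}.
\]
The first term has modulus at most $d$, so its contribution to~\eqref{eq:goal} is bounded. The second is dominated by
\begin{equation}\label{eq:major}
M(\gamma)=\int_\Delta\frac{|\lambda-u_\gamma(\lambda)|^\kappa}{\prod_{j=0}^n|\lambda-z_j|}\,dm(\lambda).
\end{equation}
Write $M^2$ as a double integral, apply $2xy\le x^2+y^2$ to the two numerators, and use the symmetry in $\lambda$ and $\lambda'$. We are left to bound $\int_\Delta\int_\Delta I\,dm(\lambda)\,dm(\lambda')$, where
\[
I=\sum_{n\ge0}\frac1{n!}\int_{K^n}|\lambda-u_\gamma(\lambda)|^{2\kappa}\prod_{j=0}^nw(z_j)\,d(\nu')^n.
\]
We integrate first over $\lambda$, keeping $h=\lambda'-\lambda$ fixed. By the computation in Lemma~\ref{lem:log}, the integral of $w(z_0)$ is then at most $C(1+|\log r|)$.

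If $\kappa=0$, then $I=w(z_0)\exp(\int w\,d\nu')\le Cw(z_0)r^{-2\beta}$. Since $\beta<1$, the function $r^{-2\beta}(1+|\log r|)$ is integrable over $|h|\le d$, and~\eqref{eq:goal} follows.

Now let $\kappa=1$. If $u_\gamma(\lambda)=z$, then almost surely the other labels lie in two half--planes, at distances $0$ and $|\re(\lambda-z)|$ from $\lambda$. By Lemma~\ref{lem:log}, the exponential of the $\nu'$--integral of $w$ over their union is at most
\[
Cr^{-\beta}\big(r+|\re(\lambda-z)|\big)^{-\beta}.
\]
Also $|\lambda-z|^2w(z)\le1+r/|\lambda'-z|$. We separate the case $u_\gamma(\lambda)=z_0$ from the $n$ symmetric cases $u_\gamma(\lambda)=z_j$, $j\ge1$, and sum the exponential series in the remaining variables. This gives
\[
I\le Cr^{-\beta}\Big(\phi(z_0)+w(z_0)\int\phi\,d\nu'\Big),\qquad
\phi(z)=\frac{1+r/|\lambda'-z|}{(r+|\re(\lambda-z)|)^\beta}.
\]
For fixed $h$, $\phi$ is a function of $\lambda-z$. As $\beta>1$, its Lebesgue integral over $|\lambda-z|\le d$ is at most
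\[
C\int_{-\infty}^\infty\frac{dx}{(r+|x|)^\beta}+r^{1-\beta}\int_{|\zeta|\le2d}\frac{dm(\zeta)}{|\zeta|}\le Cr^{1-\beta}.
\]
Therefore $\int I\,dm(\lambda)\le Cr^{1-2\beta}(1+|\log r|)$. This is integrable over $|h|\le d$ because $\beta<3/2$.
\end{proof}

\begin{thm}\label{thm:scalar}
Let $Z$ be a $\DT(\mu,c)$--operator, and suppose $\pi c^2\mu\le\alpha m$ with $\alpha<1$. There is a unital homomorphism $f\mapsto f(Z)$ from $C^1(\C)$ to $W^*(Z)$ that sends the identity function to $Z$ and satisfies
\[
\|f(Z)\|\le C\sup_\Delta\big(|f|+|\db f|\big).
\]
In particular, $Z$ is generalized scalar and is super--decomposable in $W^*(Z)$.
\end{thm}
\begin{proof}
Since the $*$--moments of $Z$ determine $W^*(Z)$, we may use the tree model. Let $J(\omega)=f(z(\omega))$ and $f(Z)=R_J$. Proposition~\ref{prop:est}, with $\kappa=0$ and $G=f$, gives the norm bound. The functions $1$ and $z$ go to $1$ and $D+T$. Multiplicativity follows from~\eqref{eq:prod} and the Leibniz rule
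\[
(fg)[z_0,\dots,z_n]=\sum_{j=0}^nf[z_0,\dots,z_j]\,g[z_j,\dots,z_n].
\]

To see that $f(Z)\in\Mc_0$, we may assume $f$ is supported in $\Delta$, because only its values on $K$ matter. Let $g_\epsilon(z)=\overline z/(|z|^2+\epsilon)$. The operators
\[
-\frac1\pi\int\db f(\lambda)\,g_\epsilon(\lambda-D)\big(Tg_\epsilon(\lambda-D)\big)^n\,dm(\lambda)
\]
belong to $\Mc_0$. As $\epsilon\to0$ their kernels tend pointwise to $k_{J,n}$. They are dominated by a multiple of the kernel~\eqref{eq:major}, which was shown to define a bounded operator. So they converge weakly to $\Op(k_{J,n})$, and $f(Z)\in\Mc_0=W^*(Z)$. Finally, for a generalized scalar operator one may take $R=f(Z)$ in the definition of super--decomposability, with $f$ a suitable smooth cutoff function \cite[\S1.4]{LN}.
\end{proof}

\section{Super--decomposability}\label{sec:super}

In this section, we construct a function $J$ to which Proposition~\ref{prop:est} applies with $\kappa=1$, and we deduce the main theorem.

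Fix real numbers $s<t$. Let $f$ be a smooth real function on the line that equals $1$ near $(-\infty,s]$ and $0$ near $[t,\infty)$. Let $\rho(x)=(x-s)^2(t-x)^2$ on $[s,t]$ and $\rho=0$ elsewhere. For $s<x<t$ put
\[
P(x,\theta)=\frac{f'(x)\sin\theta}{\rho(x)},\qquad Q(x,\theta)=\frac{\rho'(x)+f'(x)\cos\theta}{\rho(x)},
\]
and let $P=Q=0$ for other $x$. Then $P$ is smooth everywhere. Geometrically, the equation $d\theta=P\,dx+Q\,dy$ describes the complex tangent lines of the hypersurface formed by the points $(x+iy,\,f(x)+\rho(x)e^{i\theta})$, $s<x<t$.

Given $u=x_0+iy_0\in K$ and a real number $\theta_0$, we lift first horizontally and then vertically. That is, we define $\Theta=\Theta_{u,\theta_0}$ on $\C$ by
\[
\Theta(u)=\theta_0,\qquad\Theta_x=P(x,\Theta)\ \text{ on }y=y_0,\qquad\Theta_y=Q(x,\Theta)\ \text{ on }\C,
\]
and we set
\[
G_{u,\theta_0}(x+iy)=f(x)+\rho(x)e^{i\Theta(x+iy)}.
\]

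\begin{lemma}\label{lem:lift}
The function $G=G_{u,\theta_0}$ is Lipschitz on $\overline\Delta$. There is $A$, independent of $u$ and $\theta_0$, such that $|G|\le A$ and $|\db G(x+iy)|\le A|y-y_0|$ almost everywhere on $\Delta$.
\end{lemma}
\begin{proof}
Since $|G-f|=\rho$, the function $G$ is bounded and continuous, and it is constant on each side of the strip $s<x<t$. Inside the strip it is smooth, and with $\eta=\rho\,(\Theta_x-P(x,\Theta))$ we find
\[
2\db G=e^{i\Theta}\big(f'e^{-i\Theta}+\rho'+i\rho\,\Theta_x-\rho\,\Theta_y\big)=ie^{i\Theta}\eta.
\]
We have $\eta=0$ on the line $y=y_0$, and
\[
\eta_y=Q_\theta\,\eta+\rho\,(Q_x+Q_\theta P-P_\theta Q).
\]
Both $Q_\theta$ and the last term are bounded on the strip. Indeed, $\rho\,(\rho'/\rho)'=\rho''-(\rho')^2/\rho$ is bounded there, and all other contributions vanish off $\supp f'$. Gronwall's inequality now gives $|\eta|\le A|y-y_0|$ on $\Delta$. Since $G_y=ie^{i\Theta}\rho Q$ is bounded as well, $G$ is Lipschitz.
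\end{proof}

Let $Z$ be decomposable and let $F$ be closed. We say that an operator $R$ is {\em carried by} $F$ if it commutes with $Z$ and $R\Hc\subseteq\Hc_Z(F)$.

\begin{lemma}\label{lem:carry}
Let $Z$ be decomposable and let $R$ commute with $Z$.
\begin{itemize}
\item[(i)] If $R$ is carried by $F$ and $R'$ by $F'$, then $RR'$ is carried by $F\cap F'$ and $R+R'$ by $F\cup F'$.
\item[(ii)] If $R$ is carried by $F$, then it vanishes on $\Hc_Z(F')$ for every closed set $F'$ disjoint from $F$.
\item[(iii)] If $R$ vanishes on $\Hc_Z(F)$, then it is carried by the complement of the interior of $F$.
\item[(iv)] If $R$ is carried by $F$, then $\sigma(Z\rs_{\overline{R\Hc}})\subseteq F$.
\end{itemize}
\end{lemma}
\begin{proof}
Parts (i) and (ii) follow from properties (a) and (b) in the introduction. In (iii), $R$ factors through $\Hc/\Hc_Z(F)$. Applying it to the resolvent of $Z$ on this quotient gives a local resolvent for each vector $R\xi$ on the interior of $F$.

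For (iv), let $\lambda\notin F$. Choose closed sets $F'$ and $F''$ whose interiors cover $\C$, with $F'\cap F=\emptyset$ and $\lambda\notin F''$. Then $R\Hc=R\Hc_Z(F'')=(Z-\lambda)R\Hc_Z(F'')$. So $Z-\lambda$ has dense range on $\overline{R\Hc}$. It is also bounded below there, since $\overline{R\Hc}\subseteq\Hc_Z(F)$.
\end{proof}

\begin{prop}\label{prop:half}
Let $Z$ be a $\DT(\mu,c)$--operator on $\Hc$, and suppose $\pi c^2\mu\le\alpha m$ with $\alpha<3/2$. For all $s<t$ there is $R\in B(\Hc)$ that is carried by $\{\re z\le t\}$ and is the identity on $\Hc_Z(\{\re z\le s\})$.
\end{prop}
\begin{proof}
First consider the tree model. Let $\theta(\omega)=0$ for one--letter words, and define recursively
\[
\theta(\omega z)=\Theta_{z(\omega),\theta(\omega)}(z).
\]
Put $G_\omega=G_{z(\omega),\theta(\omega)}$ and $J(\omega)=G_\omega(z(\omega))$. Then $J$ is Borel, it equals $1$ when $\re z(\omega)\le s$, and it equals $0$ when $\re z(\omega)\ge t$. By uniqueness for the equation $\Theta_y=Q(x,\Theta)$, the functions $G_\omega$ and $G_{\omega z}$ agree on the vertical line through $z$.

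For a path $\gamma$, let $G(\lambda)=G_{v_\gamma(\lambda)}(\lambda)$. The word $v_\gamma(\lambda)$ is constant on finitely many vertical strips and half--planes, and it changes from $\omega$ to a child $\omega z$ exactly at the vertical line through $z$. Thus $G$ is continuous, and hence Lipschitz on $\overline\Delta$. It takes the value $J(v)$ at $z(v)$ for each $v\in\gamma$. Lemma~\ref{lem:lift} gives $|G|\le A$ and $|\db G(\lambda)|\le A|\lambda-u_\gamma(\lambda)|$. By Proposition~\ref{prop:est} and Lemma~\ref{lem:commute}, the operator $R=R_J$ is bounded and
\begin{equation}\label{eq:R}
RZ=ZR,\qquad Rp_s=p_s,\qquad p_tR=R.
\end{equation}

In general, $\Hc$ carries a normal representation of $W^*(Z)\cong\Mc_0$, so it can be identified with a reducing subspace of $\Fc\otimes\ell^2$. The compression of $R_J\otimes1$ to this subspace again satisfies~\eqref{eq:R}. By Lemma~\ref{lem:model}, this is the assertion.
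\end{proof}

\begin{thm}\label{thm:super}
Let $Z$ be a $\DT(\mu,c)$--operator. Suppose there is a totally disconnected compact set $E$, possibly empty, such that each point outside $E$ has a neighborhood on which $\pi c^2\mu\le\alpha m$ for some $\alpha<3/2$. Then $Z$ is super--decomposable.
\end{thm}
\begin{proof}
Let $\lambda\notin E$. We first find an operator $R$ carried by an arbitrarily small neighborhood of $\lambda$, such that $1-R$ is carried by a closed set omitting $\lambda$. If $\lambda\notin\sigma(Z)$, take $R=0$. Otherwise, let $F$ be a small closed disk centered at $\lambda$. By~\eqref{eq:corner}, Proposition~\ref{prop:half} applies to $Z_F=Z\rs_{\Hc_Z(F)}$. It applies also to $-Z_F$ and $\pm iZ_F$, which are the DT--operators of the rotated measures \cite[Proposition 2.12]{DH}.

Multiplying four operators so obtained, we get $R_0$ on $\Hc_Z(F)$ that is carried by a square in the interior of $F$ and is the identity on $\Hc_Z(F_0)$, for a smaller square $F_0$ centered at $\lambda$. Choose a closed set $F'$ disjoint from the larger square, such that the interiors of $F$ and $F'$ cover $\C$. Then $R_0$ vanishes on $\Hc_Z(F)\cap\Hc_Z(F')$. Hence
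\[
R(\xi+\xi')=R_0\xi,\qquad\xi\in\Hc_Z(F),\ \xi'\in\Hc_Z(F'),
\]
is well defined on $\Hc$. It commutes with $Z$, and it is bounded by the open mapping theorem. By Lemma~\ref{lem:carry}(iii), it has the required properties.

Now let $\{U,V\}$ be an open cover of $\C$. As $E$ is totally disconnected, there are disjoint compact sets $F_1\subseteq U$ and $F_2\subseteq V$ whose interiors cover $E$. By compactness of $\sigma(Z)$, there are operators $R_1,\dots,R_N$ as above, each carried by a compact subset of $U$ or of $V$, such that $(1-R_N)\cdots(1-R_1)$ is carried by $F_1\cup F_2$. With $Y_0=1$ and $Y_j=(1-R_j)Y_{j-1}$, we have
\[
1=R_1Y_0+\dots+R_NY_{N-1}+Y_N.
\]
The Riesz idempotents of $Z\rs_{\Hc_Z(F_1\cup F_2)}$ split $Y_N$ into two terms, carried by $F_1$ and $F_2$. Grouping all the terms, we obtain $R$ carried by a compact subset of $U$, with $1-R$ carried by a compact subset of $V$. Lemma~\ref{lem:carry}(iv) completes the proof.
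\end{proof}

\begin{cor}\label{cor:circ}
Voiculescu's circular operator, the circular free Poisson operators and the elliptic operators are super--decomposable.
\end{cor}

\section{The commutant in a finite von Neumann algebra}\label{sec:rigid}

In this section $\mu$ is arbitrary, and $Z$ is a $\DT(\mu,c)$--operator in a von Neumann algebra $\Mc$ with faithful normal tracial state $\tau$. We fix $R\in\Mc$ commuting with $Z$. We attach to $R$ a function $f$, its {\em diagonal part}, and show that $\|R\|_2$ controls all divided differences of $f$. Let $\Omega$ be the complement in $\C$ of the set of atoms of $\mu$.

\begin{lemma}\label{lem:diag}
There is a bounded Borel function $f$ such that $\tau(Rp_Z(S))=\int_Sf\,d\mu$ for all Borel sets $S$. If $S\subseteq\Omega$ is compact, $p=p_Z(S)$ and $g$ is holomorphic near $S$, then
\[
\tau(R\,g(Zp))=\int_Sfg\,d\mu,
\]
where $g(Zp)$ is formed in $p\Mc p$.
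\end{lemma}
\begin{proof}
Let $S_1$ and $S_2$ be disjoint compact sets, and let $e_1,e_2$ be the corresponding Riesz idempotents of $Zp_Z(S_1\cup S_2)$. They commute with $Rp_Z(S_1\cup S_2)$, and $e_i$ has the same range as $p_Z(S_i)$. Therefore
\[
\tau(Re_i)=\tau(Rp_Z(S_i)e_i)=\tau(e_iRp_Z(S_i))=\tau(Rp_Z(S_i)).
\]
So $\psi(S)=\tau(Rp_Z(S))$ is additive on disjoint compact sets. For Borel sets $S'\subseteq S$ we have $|\psi(S)-\psi(S')|\le\|R\|\,\mu(S\setminus S')$. By regularity, $\psi$ is a measure with a bounded density $f$ with respect to $\mu$.

In the same way, $S'\mapsto\tau(R\,g(Zp)p_Z(S'))$ is a measure on $S$. For $z\in S'\subseteq S$, \eqref{eq:corner} gives
\[
\|(Z-z)p_Z(S')\|\le\operatorname{diam}S'+2c\sqrt{\mu(S')}.
\]
The norm of $(g(Zp)-g(z))p_Z(S')$ is at most a fixed multiple of this. Partitioning $S$ into sets of small diameter and small measure yields the formula.
\end{proof}

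\begin{prop}\label{prop:bessel}
The diagonal part $f$ of $R$ satisfies
\[
\sum_{n\ge0}\frac{c^{2n}}{(n+1)!}\int_{\Omega^{n+1}}\big|f[z_0,\dots,z_n]\big|^2\,d\mu^{n+1}\le\|R\|_2^2.
\]
\end{prop}
\begin{proof}
Let $S_1,\dots,S_N\subseteq\Omega$ be disjoint compact sets of positive measure, let $S$ be their union, and put $p=p_Z(S)$. Replace $R$ by the conditional expectation of $Rp$ onto $W^*(Zp)\subseteq p\Mc p$. This commutes with $Zp$, has the same diagonal part on $S$, and has no larger $2$--norm.

By~\eqref{eq:corner} and \cite[Theorem 4.2]{DK2}, which extends \cite[Theorem 4.12]{DH}, we may realize $Zp$ in a larger tracial algebra as
\[
Zp=\sum_jZ_j+\sum_{i<j}q_iXq_j.
\]
Here the $q_j$ are projections with sum $p$ and $\tau(q_j)=\mu(S_j)$, and $Z_j$ is a DT--operator in the corner given by $q_j$, with spectrum in $S_j$. With respect to $\mu(S)^{-1}\tau$, the operator $X$ is semicircular of variance $c^2\mu(S)$ and free from $\Nc=\bigoplus_jW^*(Z_j)$. Since $q_1+\dots+q_j=p_Z(S_1\cup\dots\cup S_j)$, the operator $R$ is upper triangular. Hence $R_j=q_jRq_j$ commutes with $Z_j$.

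We claim that $R_j\in W^*(Z_j)$. As an $\Nc$--bimodule, $L^2(W^*(\Nc,X))$ is the direct sum of $L^2(\Nc)$ and a multiple of $L^2(\Nc)\otimes L^2(\Nc)$. The components of $R_j$ in the latter summands are annihilated by $Z_j\otimes1-1\otimes Z_j^{\rm op}$. Aagaard \cite[Corollary 7.10]{Aa} proved that this operator has trivial kernel for every DT--operator $Z_j$, and the claim follows.

Next we recover $R$ from the $R_j$. Let $G_j(\lambda)=(\lambda-Z_j)^{-1}$, formed in the corner, and let $\Gamma_j$ be a contour surrounding $S_j$ and no other $S_i$. Define
\begin{align*}
A_j(\lambda)&=q_j+\sum_{i_1<\dots<i_k<j}G_{i_1}X\cdots G_{i_k}Xq_j,\\
B_j(\lambda)&=q_j+\sum_{j<i_1<\dots<i_k}q_jXG_{i_1}\cdots XG_{i_k},
\end{align*}
where the sums run over all $k\ge1$. These functions are holomorphic near $S_j$, and $(\lambda-Zp)A_j=\lambda q_j-Z_j=B_j(\lambda-Zp)$. It follows from Cauchy's theorem that
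\[
R'=\sum_j\frac1{2\pi i}\int_{\Gamma_j}A_jR_jG_jB_j\,d\lambda
\]
commutes with $Zp$. The difference $R-R'$ is strictly upper triangular. So it maps the spectral subspace of $S_j$ into its intersection with the spectral subspace of $S_1\cup\dots\cup S_{j-1}$, which is zero. Hence $R=R'$.

For $i_0<\dots<i_n$ let $W=q_{i_0}Xq_{i_1}\cdots Xq_{i_n}$. Suppose that $y_l\in W^*(Z_{j_l})$, with $j_0<\dots<j_k$. By freeness, $\tau(W^*y_0Xy_1\cdots Xy_k)$ equals $c^{2n}\prod_l\tau(y_l)$ if the two index sequences coincide, and is zero otherwise. In particular, the words $W$ are orthogonal, with $\|W\|_2^2=c^{2n}\prod_l\mu(S_{i_l})$. Apply Lemma~\ref{lem:diag} to $R$ and to $1$, with a function $g$ that vanishes near $S\setminus S_j$. It gives
\[
\tau(R_jG_j(\lambda))=\int_{S_j}\frac{f(z)}{\lambda-z}\,d\mu(z),\qquad\tau(G_j(\lambda))=\int_{S_j}\frac{d\mu(z)}{\lambda-z}.
\]
Inserting these in the formula for $R'$ and taking residues, we get
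\[
\tau(W^*R)=c^{2n}\int_{S_{i_0}\times\dots\times S_{i_n}}f[z_0,\dots,z_n]\,d\mu^{n+1}.
\]
Let $f_{i_0,\dots,i_n}$ be the mean of $f[z_0,\dots,z_n]$ over this product set. Bessel's inequality now reads
\[
\sum_n\ \sum_{i_0<\dots<i_n}c^{2n}\,|f_{i_0,\dots,i_n}|^2\prod_l\mu(S_{i_l})\le\|R\|_2^2.
\]

Finally, let $k\ge2$, and choose one set $S_j$ inside $Q\cap\Omega$ for each dyadic square $Q$ of side $2^{-k}$ with $\mu(Q\cap\Omega)>0$, in such a way that $\mu(S_j)\ge(1-1/k)\mu(Q\cap\Omega)$. The divided differences are symmetric and are locally bounded on tuples of distinct points, which have full measure in $\Omega^{n+1}$. By martingale convergence, their means converge to them almost everywhere as $k\to\infty$. Fatou's lemma finishes the proof.
\end{proof}

The exponential kernel in the next proof is a two--point version of the one in \cite[Lemma 7.2]{DH}. Its borderline singularity is related to the eigenvector correlations of Ginibre matrices found by Chalker and Mehlig~\cite{CM}.

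\begin{lemma}\label{lem:hol}
Let $f$ be a bounded Borel function on an open disk $\Delta_0$, and suppose that
\begin{equation}\label{eq:finite}
\sum_{n\ge0}\frac1{(n+1)!\,\pi^{n+1}}\int_{\Delta_0^{n+1}}\big|f[z_0,\dots,z_n]\big|^2\,dm^{n+1}<\infty.
\end{equation}
Then $f$ agrees almost everywhere with a holomorphic function.
\end{lemma}
\begin{proof}
By Minkowski's inequality, mollifications of $f$ satisfy~\eqref{eq:finite} on smaller disks, and it is enough to show that these are holomorphic. A dilation multiplies every term of~\eqref{eq:finite} by the same factor. So we may assume that $\Delta_0$ is the unit disk and that $f\in C_c^\infty(\C)$.

Let $h\in C_c^\infty(\Delta_0)$, and let $g$ be the solution of $\db g=h$ that vanishes at infinity. For $0<t<1$ consider the positive semidefinite form
\[
\langle f,g\rangle_t=\sum_{n\ge0}\frac{t^{n+1}}{(n+1)!\,\pi^{n+1}}\int_{\Delta_0^{n+1}}f[z_0,\dots,z_n]\,\overline{g[z_0,\dots,z_n]}\,dm^{n+1}.
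\]
We have $f[z_0,\dots,z_n]=-\frac1\pi\int\db f(\lambda)\prod_j(\lambda-z_j)^{-1}dm(\lambda)$, and likewise for $g$. Hence
\[
\langle f,g\rangle_t=\frac1{\pi^2}\iint\db f(\lambda)\,\overline{h(\lambda')}\,\big(e^{t\Lambda(\lambda,\lambda')}-1\big)\,dm(\lambda)\,dm(\lambda'),
\]
where
\[
\Lambda(\lambda,\lambda')=\frac1\pi\int_{\Delta_0}\frac{dm(z)}{(\lambda-z)\overline{(\lambda'-z)}}.
\]
Since $t<1$, Lemma~\ref{lem:log} justifies the interchange of sums and integrals. For $|\lambda'|<1$,
\[
\Lambda(\lambda,\lambda')=\begin{cases}\log(1-\lambda\overline{\lambda'})-\log|\lambda-\lambda'|^2,&|\lambda|\le1,\\-\log(1-\lambda'/\lambda),&|\lambda|\ge1.\end{cases}
\]
Indeed, as functions of $\lambda$, both sides vanish at infinity and have the same distributional $\db$--derivative.

On bounded sets, $(1-t)|\lambda|^{-2t}\,dm$ converges weakly to $\pi$ times the point mass at $0$ as $t\to1$. Therefore
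\[
\lim_{t\to1}(1-t)\langle f,g\rangle_t=\frac1\pi\int\db f(\lambda)\,\overline{h(\lambda)}\,(1-|\lambda|^2)\,dm(\lambda).
\]
The same computation shows that $\langle g,g\rangle_t=O((1-t)^{-1})$, whereas $\langle f,f\rangle_t$ is bounded by~\eqref{eq:finite}. By the Cauchy--Schwarz inequality the limit is zero. As $h$ was arbitrary, $\db f=0$ on $\Delta_0$.
\end{proof}

\begin{thm}\label{thm:rigid}
Let $Z\in\Mc$ be a $\DT(\mu,c)$--operator, and suppose that $\pi c^2\mu\ge m$ on an open disk $\Delta_0$. Then the diagonal part of every element of $\Mc$ commuting with $Z$ agrees $m$--almost everywhere on $\Delta_0$ with a holomorphic function. Consequently, $Z$ is not super--decomposable in $\Mc$.
\end{thm}
\begin{proof}
Since $m(\C\setminus\Omega)=0$, Proposition~\ref{prop:bessel} implies~\eqref{eq:finite}, and Lemma~\ref{lem:hol} gives the first assertion. Take disjoint closed disks $F_0,F_1\subseteq\Delta_0$. Suppose that $R\in\Mc$ is as in the definition of super--decomposability, for $U=\C\setminus F_0$ and $V=\C\setminus F_1$. By Lemma~\ref{lem:carry}(ii), $R$ vanishes on $\Hc_Z(F_0)$ and $1-R$ vanishes on $\Hc_Z(F_1)$. Its diagonal part is then $0$ almost everywhere on $F_0$ and $1$ almost everywhere on $F_1$, contradicting the identity theorem.
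\end{proof}

Together with Theorem~\ref{thm:scalar}, this settles the problem inside the von Neumann algebra for uniform measures.

\begin{cor}
Let $\mu$ be the uniform measure on a bounded open set of area $a>0$, and let $Z$ be a $\DT(\mu,c)$--operator. The following are equivalent:
\begin{itemize}
\item[(i)] $Z$ is super--decomposable in $W^*(Z)$;
\item[(ii)] $Z$ has a continuous $C^\infty(\C)$ functional calculus with values in $W^*(Z)$;
\item[(iii)] $\pi c^2<a$.
\end{itemize}
In particular, (i) and (ii) fail for all the operators in Corollary~\ref{cor:circ}.
\end{cor}

\begin{remark}
A conditional expectation from $B(\Hc)$ onto $W^*(Z)$ would preserve the relations~\eqref{eq:R}. So Corollary~\ref{cor:circ} and Theorem~\ref{thm:rigid} can hold together only because $W^*(Z)$ is not injective.
\end{remark}

The constant $3/2$ in Theorem~\ref{thm:super} comes from the long, nearly vertical edges of the tree, along which Lemma~\ref{lem:lift} gains nothing. We have no example showing that some such restriction is necessary, and we leave the following open.

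\begin{ques}
Is every DT--operator super--decomposable?
\end{ques}

\end{document}
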